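\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Refl}{Refl}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title{Stationary reflection at all successors of singular cardinals}
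\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that stationary reflection at $\aleph_{\omega+1}$, and indeed at the successors of all singular cardinals at once, is consistent relative to a hypothesis strictly weaker than a $\kappa^+$-$\Pi^1_1$-subcompact cardinal.
\end{abstract}
\maketitle

\section{Introduction}

A stationary set which does not reflect is the simplest witness to a failure of compactness at a regular cardinal. Such sets are hardest to eliminate at successors of singular cardinals, and the large cardinal strength needed to eliminate them there is not known.

\begin{definition}
A set $S$ of ordinals \emph{reflects at} $\delta$ if $\cf\delta>\omega$ and $S\cap\delta$ is stationary in $\delta$. For regular $\lambda$, $\Refl(\lambda)$ states that every stationary subset of $\lambda$ reflects at some $\delta<\lambda$.
\end{definition}

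Magidor \cite{Magidor} obtained $\Refl(\aleph_{\omega+1})$ from infinitely many supercompact cardinals. The best upper bound so far is the following.

\begin{theorem}[Hayut--Unger \cite{HU}]\label{thm:HU}
If $\kappa$ is $\kappa^+$-$\Pi^1_1$-subcompact, then $\Refl(\aleph_{\omega+1})$ holds in a generic extension.
\end{theorem}

Ben-Neria, Hayut and Unger \cite{BHU} combined this method with the failure of the singular cardinal hypothesis. Recently Oren \cite{Oren} obtained reflection at the successor of a singular cardinal of any prescribed cofinality, from hypotheses close to those of \cite{HU}. These constructions treat one singular cardinal. For reflection at the successors of all singular cardinals, the constructions we know of use many supercompact cardinals; see \cite{Shelah}.

We weaken the hypothesis of Theorem \ref{thm:HU} and extend its conclusion to all singular cardinals. We use a large cardinal notion which we call \emph{reflection subcompactness} (Definition \ref{def:rs}). Our main result is:

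\begin{theorem}\label{thm:main}
Assume $\GCH$. Let $\kappa$ be reflection subcompact, and suppose that there is a coherent sequence of measures with $1\le o(\kappa)\le\kappa^+$. Then there is a generic extension satisfying $\GCH$ in which $\kappa$ and $\kappa^+$ remain cardinals and $\Refl(\nu^+)$ holds for every singular cardinal $\nu\le\kappa$. In this extension $\kappa=\aleph_\omega$ if $o(\kappa)=1$, and $\kappa$ is inaccessible if $o(\kappa)=\kappa^+$.
\end{theorem}

Under $\GCH$, a $\kappa^+$-$\Pi^1_1$-subcompact cardinal is a limit of reflection subcompact cardinals $\rho$ with $o(\rho)=\rho^+$ (Theorem \ref{thm:below}). So even the strongest case of our hypothesis is strictly weaker in consistency strength than that of Theorem \ref{thm:HU}.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item $\Refl(\aleph_{\omega+1})$ is consistent relative to $\GCH$ and a measurable reflection subcompact cardinal.
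\item If there is a $\kappa^+$-$\Pi^1_1$-subcompact cardinal, then there is a transitive model of $\ZFC+\GCH$ in which $\Refl(\nu^+)$ holds for every singular cardinal $\nu$.
\end{enumerate}
\end{corollary}

Hayut and Unger compare $\Pi^1_1$-subcompactness with weak compactness, and subcompactness with Mahloness. On this basis they suggest that their hypothesis is not optimal. They also show that a measurable subcompact $\kappa$ does not suffice to force $\Refl(S^{\kappa^+}_{<\kappa})$ while preserving $\kappa$ and $\kappa^+$. Between Mahlo and weakly compact cardinals lie the reflection cardinals of Mekler and Shelah \cite{MS}, which give the exact strength of a regular cardinal all of whose stationary subsets reflect. Reflection subcompactness is modelled on their notion.

Our forcing is Radin forcing, followed by an iteration which collapses cardinals and shoots clubs through the complements of nonreflecting sets. Iterations of this kind go back to Harrington and Shelah \cite{HS}. They were used at subcompact cardinals by Zeman \cite{Zeman}, and in Prikry-type form, from supercompact cardinals, by Poveda, Rinot and Sinapova \cite{PRS}. The difficulty is to prove distributivity. From \cite{HU} we take the idea of placing the generic extension inside the models of an iterated ultrapower. We show that our iteration has a strong closure property in these outer models, provided that each set it destroys is already nonstationary there. This proviso can fail. However, its first failure is repaired by passing to a subcompactness hull, and reflection subcompactness yields a hull in which it never fails.

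We do not determine the exact consistency strength of $\Refl(\aleph_{\omega+1})$. Nor do we obtain the simultaneous reflection of finitely many sets, which holds in the model of \cite{HU}.

Section \ref{sec:radin} describes the iterated ultrapower. Section \ref{sec:subcompact} introduces reflection subcompactness and proves a lemma about hulls. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}.

We assume $\GCH$ throughout, except in Corollary \ref{cor:main}(2). A forcing is \emph{$\eta$-closed} if descending sequences of length less than $\eta$ have lower bounds. It is \emph{$\eta$-distributive} if it adds no sequences of ordinals of length less than $\eta$. The letter $\chi$ denotes a sufficiently large regular cardinal.

\section{Radin forcing}\label{sec:radin}

A \emph{coherent sequence} on $\kappa$ is a sequence $\vec U=\langle U(\alpha,\sigma)\mid\alpha\le\kappa,\ \sigma<o(\alpha)\rangle$ with the following properties. Each $U(\alpha,\sigma)$ is a normal measure on $\alpha$. If $i$ is its ultrapower map, then the measures on $\alpha$ in $i(\vec U)$ are exactly $\langle U(\alpha,\sigma')\mid\sigma'<\sigma\rangle$. We always assume that $1\le o(\kappa)\le\kappa^+$. A single normal measure gives such a sequence with $o(\kappa)=1$.

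Let $\RR(\alpha)$ be Radin forcing at $\alpha$ defined from $\vec U$. We identify a generic filter with the club that it adds to $\alpha$. We need only the following facts; see \cite{Radin,Mitchell} and \cite[Section 5]{Gitik}.

\begin{fact}\label{fact:radin}
Suppose that $o(\alpha)>0$.
\begin{enumerate}
\item $\RR(\alpha)$ has size $\alpha^+$ and preserves cardinals and $\GCH$. It makes $\alpha$ singular if $o(\alpha)<\alpha^+$, and keeps $\alpha$ regular if $o(\alpha)=\alpha^+$.
\item (Mitchell) Let $C$ be a closed unbounded subset of $\alpha$ in an outer model, with $o(\beta)=0$ for all isolated points $\beta$ of $C$. Suppose that for every limit point $\beta\le\alpha$ of $C$ and every ground model $A\subseteq\beta$, we have $A\in\bigcap_{\sigma<o(\beta)}U(\beta,\sigma)$ if and only if $A$ contains a final segment of $C\cap\beta$. Then $C$ is $\RR(\alpha)$-generic.
\end{enumerate}
\end{fact}

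The next construction is a standard way to produce Radin generics; see also \cite[Section 4]{Hayut}. We give the details because we need its closure properties.

Define an iterated ultrapower $\langle M_\xi,j_{\zeta,\xi}\mid\zeta\le\xi\le\Omega\rangle$ of $M_0=V$, taking direct limits at limit stages. Write $j_\xi=j_{0,\xi}$ and $\kappa_\xi=j_\xi(\kappa)$. The model $M_{\xi+1}$ is the ultrapower of $M_\xi$ by $j_\xi(\vec U)(\kappa_\xi,\sigma_\xi)$, where $\sigma_\xi$ is chosen as follows. If $\xi$ is zero or a successor, then $\sigma_\xi=0$. If $\xi$ is a limit, say that $\sigma<j_\xi(o(\kappa))$ \emph{recurs at} $\xi$ if $\sigma=j_{\zeta,\xi}(\sigma_\zeta)$ for unboundedly many $\zeta<\xi$. Let $\sigma_\xi$ be the least $\sigma$ which does not recur. If every $\sigma$ recurs, stop, and put $\Omega=\xi$ and $\sigma_\Omega=j_\Omega(o(\kappa))$.

Let $C=\{\kappa_\xi\mid\xi<\Omega\}$. By coherence, $\kappa_\xi$ has order $\sigma_\xi$ in $j_\Omega(\vec U)$. If $o(\kappa)=1$, then $\Omega=\omega$.

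\begin{lemma}\label{lem:generic}
The iteration stops at some $\Omega<\kappa^{++}$. For every limit $\xi\le\Omega$:
\begin{enumerate}
\item $j_{\zeta,\xi}(\sigma_\zeta)<\sigma_\xi$ for all sufficiently large $\zeta<\xi$;
\item $C\cap\kappa_\xi$ is generic over $M_\Omega$ for its Radin forcing at $\kappa_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\zeta<\kappa^{++}$ we have $|j_\zeta(\kappa^+)|=\kappa^+$. Suppose that the iteration lasts $\kappa^{++}$ steps. By Fodor's lemma there are $\zeta$ and $\sigma$ such that $\sigma_\xi=j_{\zeta,\xi}(\sigma)$ for a stationary set of limit $\xi$. If $\xi$ is both a member and a limit point of this set, then $\sigma_\xi$ recurs at $\xi$, a contradiction.

(1) is trivial for $\xi=\Omega$. For $\xi<\Omega$, choose $\zeta_0<\xi$ and $\sigma$ such that $\sigma_\xi=j_{\zeta_0,\xi}(\sigma)$ and $\sigma_\zeta\ne j_{\zeta_0,\zeta}(\sigma)$ for all $\zeta\in[\zeta_0,\xi)$. If $\zeta\in(\zeta_0,\xi)$ and $\sigma_\zeta>j_{\zeta_0,\zeta}(\sigma)$, then $j_{\zeta_0,\zeta}(\sigma)$ recurs at $\zeta$. This contradicts the choice of $\zeta_0$.

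For (2), note that $M_\xi$ and $M_\Omega$ have the same subsets of $\kappa_\xi$. If $A$ is one of them, then for all large $\zeta<\xi$,
\[\kappa_\zeta\in A\iff A\in j_\xi(\vec U)(\kappa_\xi,j_{\zeta,\xi}(\sigma_\zeta)).\]
Every $\sigma<\sigma_\xi$ recurs at $\xi$. Together with (1), this verifies the criterion of Fact \ref{fact:radin}(2).
\end{proof}

A \emph{level} is an ordinal $\xi<\Omega$ which is zero or a successor. For a level $\xi$ put
\[N_\xi=M_\xi[C\cap\kappa_\xi].\]
The set $C\cap\kappa_\xi$ is finite, or differs by a finite set from $C\cap\kappa_\theta$ for some limit $\theta<\xi$. The models $M_\xi$ and $M_\Omega$ agree below rank $\kappa_\xi$. So $N_\xi$ is a generic extension of $M_\xi$ by a forcing of rank less than $\kappa_\xi$, and $\kappa_\xi$ is inaccessible in $N_\xi$. From stage $\xi$ on, the iteration is the one that $M_\xi$ defines from $j_\xi(\vec U)$. Hence $N_\zeta\subseteq N_\xi$ for all levels $\zeta\ge\xi$.

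A \emph{$\kappa$-model} is a transitive set $Z$ of size $\kappa^+$ which is closed under $\kappa$-sequences, contains $\vec U$, and satisfies $\GCH$ and a sufficiently large finite fragment of $\ZFC$. Given a $\kappa$-model $Z$, let
\[W=j_\Omega(Z)[C].\]
By Fact \ref{fact:radin}, $W$ satisfies $\GCH$, and every limit point of $C$ below $\kappa_\Omega$ is singular in $W$. The cardinal $\kappa_\Omega$ is regular in $W$ exactly when $o(\kappa)=\kappa^+$.

\begin{remark}\label{rem:absolute}
Let $z$ be a transitive set which contains $\vec U$ and is closed under $\kappa$-sequences. Then $j_{\xi+1}(z)$ is the ultrapower of $j_\xi(z)$ formed with functions in $j_\xi(z)$. So $\Omega$, $C$ and the maps $j_\xi\res z$ are obtained from $z$ and $\vec U$ by an absolute recursion. In particular, $W$ is computed absolutely from $Z$ and $\vec U$.
\end{remark}

\begin{lemma}\label{lem:closed}
Let $\xi$ be a level. Then $W\in N_\xi$, and in $N_\xi$ the set $W$ has size $\kappa_\xi^+$ and is closed under $\kappa_\xi$-sequences.
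\end{lemma}
\begin{proof}
Membership and size follow from Lemma \ref{lem:generic} applied in $M_\xi$. For closure, we first show that every $\kappa$-sequence in $V$ of elements of $j_\Omega(Z)$ belongs to $W$.

Let $Y$ be the closure of $j_\Omega[Z]$ under two operations: applying a function to finitely many arguments, and
\[(A,\gamma)\longmapsto\min\bigl((A\cap C)\setminus(\gamma+1)\bigr).\]
Each element of $j_\zeta(Z)$ has the form $j_\zeta(f)(\kappa_{\zeta_1},\dots,\kappa_{\zeta_n})$ with $f\in Z$ and $\zeta_1,\dots,\zeta_n<\zeta$. So if $C\cap\kappa_\zeta\subseteq Y$, then $j_{\zeta,\Omega}[j_\zeta(Z)]\subseteq Y$.

We show by induction on $\theta<\Omega$ that $\kappa_\theta\in Y$. If $\theta$ is not a limit, use the second operation with $A=\kappa_\Omega$. If $\theta$ is a limit, use Lemma \ref{lem:generic}(1) to find $\zeta_0<\theta$ and $\sigma$ such that $\sigma_\theta=j_{\zeta_0,\theta}(\sigma)$ and $\sigma_\zeta<j_{\zeta_0,\zeta}(\sigma)$ for all $\zeta\in(\zeta_0,\theta)$. In $M_{\zeta_0}$ we have $|\sigma|\le\kappa_{\zeta_0}$. By a diagonal intersection, some $A\subseteq\kappa_{\zeta_0}$ belongs to the measure of order $\sigma$ and to no measure of smaller order. Then $\kappa_\theta$ is the first element of $j_{\zeta_0,\Omega}(A)\cap C$ above $\kappa_{\zeta_0}$, so $\kappa_\theta\in Y$.

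Thus each element of $j_\Omega(Z)$ is the value of a finite term with parameters in $j_\Omega[Z]$. Such a term has the form $j_\Omega(t)$ with $t\in Z$. Given $\kappa$ many of them, we have $\langle t_i\mid i<\kappa\rangle\in Z$. Hence $\langle j_\Omega(t_i)\mid i<\kappa\rangle=j_\Omega(\langle t_i\mid i<\kappa\rangle)\res\kappa$ is in $j_\Omega(Z)$, and $W$ can evaluate these terms using $C$.

The same argument in $M_\xi$ shows that $W$ contains every $\kappa_\xi$-sequence in $M_\xi$ of elements of $j_\Omega(Z)$. Such a sequence in $N_\xi$ has a name coded by such a sequence in $M_\xi$, so it also lies in $W$. Finally, every element of $W$ is the value of a name in $j_\Omega(Z)$.
\end{proof}

\section{Subcompact cardinals}\label{sec:subcompact}

Let $\kappa$ be inaccessible. A \emph{club} in $H(\kappa^+)$ is the family of all subsets closed under some $F\colon H(\kappa^+)^{<\omega}\to H(\kappa^+)$. A family is \emph{stationary} if it meets every club.

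Let $\cX_\kappa$ be the set of $x\subseteq H(\kappa^+)$ such that $\kappa\in x$, the set $x\cap\kappa$ is a cardinal $\rho_x<\kappa$, and there is an $\in$-isomorphism $\pi_x\colon H(\rho_x^+)\to x$. If moreover $x\prec H(\kappa^+)$, then $\pi_x$ is an elementary embedding with critical point $\rho_x$, and $\pi_x(\rho_x)=\kappa$. So $\kappa$ is \emph{subcompact}, in the sense of Jensen, exactly when $\cX_\kappa$ is stationary. We say that $T\subseteq\cX_\kappa$ \emph{reflects at} $x\in\cX_\kappa$ if $\{y\in\cX_{\rho_x}\mid\pi_x[y]\in T\}$ is stationary in $H(\rho_x^+)$.

\begin{definition}\label{def:rs}
An inaccessible $\kappa$ is \emph{reflection subcompact} if the following holds. Let $D$ be a club in $H(\kappa^+)$ and let $h\colon H(\kappa^+)\to\Ord$. Let $r$ be a function on $D\cap\cX_\kappa$ with $r(x)\in h[x]$ for all $x$. Then there is $x\in D\cap\cX_\kappa$ at which $\{y\in D\cap\cX_\kappa\mid r(y)\le r(x)\}$ reflects.
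\end{definition}

Such a cardinal is subcompact. To see the relation with \cite{MS}, suppose that $\cX_\kappa$ carries a proper normal fine ideal such that every positive set reflects at a positive set of points. Then $\kappa$ is reflection subcompact: take the least $\gamma$ for which $r^{-1}\{\gamma\}$ is positive, and a point $x$ with $r(x)\ge\gamma$ at which this set reflects.

The next notion is due to Neeman and Steel \cite{NS}. We use the terminology of \cite{HU}.

\begin{definition}
$\kappa$ is \emph{$\kappa^+$-$\Pi^1_1$-subcompact} if, whenever $A\subseteq H(\kappa^+)$ and a $\Pi^1_1$ sentence $\Phi$ holds in $(H(\kappa^+),\in,A)$, there is an elementary embedding
\[\pi\colon(H(\rho^+),\in,\bar A)\to(H(\kappa^+),\in,A)\]
with critical point $\rho<\kappa$ such that $\Phi$ holds in its domain.
\end{definition}

\begin{theorem}\label{thm:below}
Let $\kappa$ be $\kappa^+$-$\Pi^1_1$-subcompact. Then $\kappa$ is reflection subcompact. Moreover, unboundedly many $\rho<\kappa$ are reflection subcompact and carry a coherent sequence with $o(\rho)=\rho^+$.
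\end{theorem}
\begin{proof}
The cardinal $\kappa$ is measurable \cite[Section 3]{HU}, and $\cX_\kappa$ is a stationary family which is definable over $H(\kappa^+)$. Let $D$, $h$ and $r$ be given. By Fodor's lemma there is a least $\gamma$ such that $T=r^{-1}\{\gamma\}$ is stationary. By Fodor's lemma again, there is a club $D'\subseteq D$ on which $r\ge\gamma$. Reflect the $\Pi^1_1$ sentence ``$T$ is stationary'', with predicates for $T$ and for a function generating $D'$. Let $x$ be the range of the resulting embedding. Then $x\in D'\cap\cX_\kappa$. Since $\pi_x(y)=\pi_x[y]$ for $y\in\cX_{\rho_x}$, the set $T$ reflects at $x$. So $\kappa$ is reflection subcompact.

Reflection subcompactness is itself $\Pi^1_1$ over $H(\kappa^+)$, uniformly in $\kappa$. Indeed, we may replace $h$ by the prewellordering it induces and $r$ by a choice function. Both wellfoundedness and reflection at a point $x$ are first order over $H(\kappa^+)$. Hence there are arbitrarily large reflection subcompact $\rho<\kappa$ with an elementary $\pi\colon H(\rho^+)\to H(\kappa^+)$ whose critical point is $\rho$.

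Fix such $\rho$ and $\pi$. Build a sequence $\vec U_0$ by recursion on $\alpha<\rho$. At $\alpha$, append normal measures satisfying the coherence requirement until either $\alpha^+$ many have been chosen or no further one exists. Then $\pi(\vec U_0)$ is a sequence of the same kind below $\kappa$. Its restriction to $\rho+1$ is coherent and extends $\vec U_0$. Suppose that it has $o(\rho)<\rho^+$. Let $U=\{A\subseteq\rho\mid\rho\in\pi(A)\}$, with ultrapower map $i$. The factor map $k\colon i(H(\rho^+))\to H(\kappa^+)$ fixes $\rho$ and all subsets of $\rho$. Hence it fixes all ordinals up to $\rho^+$ and all measures on $\rho$ in its domain. So $i(\vec U_0)$ and $\pi(\vec U_0)$ have the same measures on $\rho$. Then $U$ could have been appended, a contradiction.
\end{proof}

We next isolate the closure property that our iteration will have. It is a variant of Shelah's notion of complete forcing. If $K$ and $D$ are subsets of a poset, we say that $D$ is \emph{cofinal in} $K$ if every member of $K$ has an extension in $K\cap D$.

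\begin{definition}
Let $\kappa$ be regular and uncountable. A poset $\QQ$ is \emph{$\kappa$-complete} if there are dense sets $\langle D_p\mid p\in\QQ\rangle$ such that every good set of size less than $\kappa$ has a lower bound. Here $K\subseteq\QQ$ is \emph{good} if it is nonempty and directed, and $D_p$ is cofinal in $K$ for every $p\in K$.
\end{definition}

\begin{lemma}\label{lem:good}
Let $\QQ$ be $\kappa$-complete, let $p\in\QQ$, and let $\nu<\kappa$ be an infinite cardinal. Given at most $\nu$ dense sets, there is a good set of size at most $\nu$, consisting of extensions of $p$, in which they are all cofinal. In particular, $\QQ$ is $\kappa$-distributive.
\end{lemma}
\begin{proof}
We use induction on $\nu$. For $\nu=\omega$, build a descending sequence $\langle p_n\mid n<\omega\rangle$ which enters each given set, and each $D_{p_n}$, infinitely often.

For $\nu>\omega$, list the dense sets as $\langle E_i\mid i<\nu\rangle$. Build a continuous increasing chain $\langle K_i\mid i<\nu\rangle$ of good sets below $p$ with $|K_i|\le|i|+\omega$. Given $K_i$, apply the induction hypothesis below a lower bound of $K_i$, to the sets $D_q$ for $q\in K_i$ and $E_{i'}$ for $i'\le i$. Let $K_{i+1}$ be the union of $K_i$ with the resulting set. Unions of chains of good sets are good, and $\bigcup_{i<\nu}K_i$ is as required.
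\end{proof}

We use two standard facts about closed forcing. The first is due to Shelah; see \cite{Shelah} and \cite[Section 3]{Eisworth}. For the second see \cite[Section 14]{Cummings}.

\begin{fact}\label{fact:closed}
Let $\eta$ be regular and uncountable.
\begin{enumerate}
\item If $\nu\ge\eta$ is regular, then $\eta$-closed forcing preserves every stationary subset of $\nu^+$ whose members have cofinality less than $\eta$.
\item If $\eta<\rho<\kappa$, $\kappa$ is inaccessible, and $\bS$ is $\eta$-closed of size less than $\kappa$, then $\bS\times\Col(\eta,[\rho,\kappa))$ is equivalent to $\Col(\eta,[\rho,\kappa))$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:absorb}
Let $\eta<\rho<\kappa$ be as in Fact \ref{fact:closed}(2), and let $\QQ$ be $\eta$-complete of size less than $\kappa$. Then $\QQ$ followed by some $\eta$-closed forcing is equivalent to $\Col(\eta,[\rho,\kappa))$.
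\end{lemma}
\begin{proof}
Let $\bS$ consist of the good sets of size less than $\eta$, ordered by reverse inclusion. It is $\eta$-closed. For a $\QQ$-generic $h$, let $\bS_h=\{K\in\bS\mid K\subseteq h\}$. By distributivity, $\bS_h$ is $\eta$-closed in $V[h]$. Consider the map
\[K\longmapsto(\|K\subseteq\dot h\|,\check K)\]
from $\bS$ to $\mathrm{RO}(\QQ)*\bS_{\dot h}$. It preserves order and incompatibility. To see that its range is dense, take $(b,\dot K)$. Find $p\le b$ which decides $\dot K=K$ and is a lower bound of $K$. By Lemma \ref{lem:good}, choose $K'\in\bS$ below $p$ in which $D_q$ is cofinal for all $q\in K$. Then $K\cup K'$ is good, and its image extends $(b,\dot K)$.

So $\QQ*(\bS_{\dot h}\times\Col(\eta,[\rho,\kappa)))$ is equivalent to $\bS\times\Col(\eta,[\rho,\kappa))$, and Fact \ref{fact:closed}(2) applies.
\end{proof}

\begin{definition}
Let $\kappa$ be inaccessible. A \emph{test at $\kappa$} is a tuple $(\LL,\dot\QQ,\lambda,\dot S)\in H(\kappa^{++})$ with the following properties.
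\begin{enumerate}
\item $\LL=\BB*\Col(\eta,{<}\kappa)\subseteq V_\kappa$, where $\BB\in V_\kappa$ forces that $\eta<\kappa$ is regular and uncountable.
\item $\LL$ forces that $\dot\QQ$ is $\kappa$-complete.
\item $\LL*\dot\QQ$ forces that $\cf\lambda\ge\kappa$, that $\dot S$ is a set of ordinals below $\lambda$ of cofinality less than $\eta$, and that $\dot S$ reflects at no $\delta<\lambda$ of cofinality $\eta$.
\end{enumerate}
A tuple $(\LL,\dot\QQ,\lambda,\dot S)$ is \emph{null} if $\LL*\dot\QQ$ forces that $\dot S$ is nonstationary in $\lambda$.
\end{definition}

A test need not be null. The next lemma, which adapts the lifting argument of \cite{Magidor}, shows that its image in a subcompactness hull is null.

\begin{lemma}\label{lem:test}
Let $t$ be a test at $\kappa$. Suppose that $t\in X\prec H(\chi)$ and $X\cap H(\kappa^+)\in\cX_\kappa$. Let $\pi\colon\bar X\to X$ invert the transitive collapse. Then $\pi^{-1}(t)$ is null in $V$.
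\end{lemma}
\begin{proof}
Let $\rho=X\cap\kappa$, and use bars for preimages under $\pi$. The cardinal $\rho$ is inaccessible, $\BB\in V_\rho$, and $\bar\LL=\BB*\Col(\eta,{<}\rho)$. Let $g*h$ be generic over $V$ for $\bar\LL*\dot{\bar\QQ}$. Suppose towards a contradiction that $\bar S$ is stationary in $\bar\lambda$ in $V[g][h]$.

We have $H(\rho^+)\subseteq\bar X$, and both $\bar\QQ$ and $\bar\lambda$ have size at most $\rho^+$ in $\bar X[g]$. So $\bar X[g]$ contains every sequence in $V[g]$ of length less than $\rho$ from either set. It follows that in $V[g]$ the poset $\bar\QQ$ is $\rho$-complete and $\cf\bar\lambda\ge\rho=\eta^+$. Hence in $V[g][h]$ the cofinality of $\bar\lambda$ is $\eta^+$ or $\eta^{++}$.

Apply Lemma \ref{lem:absorb} in $V[g]$. It gives an $\eta$-closed extension of $V[g][h]$ of the form $V[G]$, where $G\supseteq g$ is $\LL$-generic over $V$. In $V[G]$ the ordinal $\bar\lambda$ has size and cofinality $\eta$. By Fact \ref{fact:closed}(1), $\bar S$ is still stationary there.

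Lift $\pi$ to a map $\bar X[g]\to H(\chi)[G]$. Fix a witness to the completeness of $\QQ$ in its range. By the genericity of $h$, the set $\pi[h]\in V[G]$ is good. It has size at most $\eta<\kappa$, so it has a lower bound. Let $G'$ be $\QQ$-generic over $V[G]$ and contain this bound. Then $\pi$ lifts again, and $\pi[\bar S]\subseteq S$.

Let $\delta=\sup\pi[\bar\lambda]$. Then $\delta<\lambda$ and $\cf\delta=\eta$. The map $\pi$ is continuous at all ordinals below $\bar\lambda$ of cofinality less than $\eta$. So $\pi[\bar S]$ is stationary in $\delta$ in $V[G]$. It remains stationary in $V[G][G']$, since $\QQ$ is $\kappa$-distributive. Thus $S$ reflects at $\delta$, a contradiction.
\end{proof}

\section{Stationary reflection at successors of singular cardinals}\label{sec:main}

We now define the iteration and say what it means for a coordinate to be tame. We show that tameness gives distributivity, and then use reflection subcompactness to obtain tameness. Until Lemma \ref{lem:frame}, the only large cardinal assumption is the existence of $\vec U$.

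Fix a $\kappa$-model $Z$, and keep the notation of Section \ref{sec:radin}. Let $\alpha=\kappa_\theta$, where $\theta\le\Omega$ is a limit and $\alpha$ is singular in $W$. For such $\alpha$, the symbols $\alpha^+$ and $\alpha^{++}$ refer to $W$, and we call $[\alpha,\alpha^{++})$ the \emph{block} of $\alpha$. Let $\Lambda=\kappa_\Omega^{++}$ if $\kappa_\Omega$ is singular in $W$, and let $\Lambda=\kappa_\Omega$ otherwise.

In $W$ we define an iteration $\PP=\langle\PP_\beta\mid\beta\le\Lambda\rangle$ with two kinds of nontrivial coordinates.

\emph{Collapse coordinates.} At $0$ we force with $\Col(\omega_1,{<}\kappa_0)$. For $\xi<\Omega$, let $\gamma=\kappa_\xi$ if $\xi$ is a level, and let $\gamma=\kappa_\xi^{++}$ otherwise. At $\gamma$ we force with $\Col(\mu,{<}\kappa_{\xi+1})$ as computed in $W^{\PP_\gamma}$, where $\mu$ is the least regular cardinal of that model with $\mu\ge\gamma$.

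\emph{Club coordinates.} For $\gamma$ in the block of $\alpha$, we choose a $\PP_\gamma$-name $\dot S_\gamma$. It is forced to be a set of limit ordinals below $\alpha^+$ which reflects at no $\delta<\alpha^+$. The value $p(\gamma)$ of a condition is a $\PP_\alpha$-name for a closed bounded subset of $\alpha^+$ containing $0$, such that
\[p\res\gamma\Vdash p(\gamma)\cap\dot S_\gamma=\emptyset.\]
The order at $\gamma$ is end extension, and the trivial value is $\{0\}$.

A \emph{support} is a set of nontrivial coordinates which meets the block of each $\alpha$ in a set of size at most $\alpha$. If $\kappa_\Omega$ is regular, we also require it to be bounded in $\kappa_\Omega$. Every condition is trivial outside some support.

The names $\dot S_\gamma$ are chosen by the usual bookkeeping. Suppose that $\beta$ is in the block of $\alpha$ and $\PP_\beta$ forces that $\alpha^+$ has $\alpha^{++}$ subsets. Then each of these subsets is examined at some $\gamma\ge\beta$ in the block. It is taken as $S_\gamma$ if it then satisfies the requirement above, and otherwise $S_\gamma=\emptyset$.

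We call $\ff=(Z,\vec U,\PP)$ a \emph{frame at $\kappa$}. It has hereditary size $\kappa^+$.

We use names of small rank. Then $|\PP_\alpha|\le\alpha^+$ for each $\alpha$ as above. For a level $\xi$, the poset $\PP_{\kappa_\xi}\subseteq V_{\kappa_\xi}$ is a small forcing followed by a Levy collapse. So it is $\kappa_\xi$-cc of size $\kappa_\xi$, and
\[\PP_{\kappa_{\xi+1}}=\PP_{\kappa_\xi}*\Col(\kappa_\xi,{<}\kappa_{\xi+1}).\]
Every support above $\kappa_\xi$ in $W^{\PP_{\kappa_\xi}}$ is covered by one in $W$. Hence for $\beta\ge\kappa_\xi$ the poset $\PP_\beta$ factors as $\PP_{\kappa_\xi}*\dot\PP_{[\kappa_\xi,\beta)}$, where the tail has the same description in the intermediate model.

We will also force with these posets over the outer models $N_\xi$. The forcing relation for $\Delta_0$ statements is absolute between $W$ and the various $N_\xi$, as long as they contain the names involved. If $G$ is $\PP_{\kappa_\xi}$-generic over $N_\xi$, then $W[G]$ is closed under $\kappa_\xi$-sequences in $N_\xi[G]$, by Lemma \ref{lem:closed}.

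\begin{definition}
Let $\gamma$ be in the block of $\alpha$. For a level $\xi$ with $\kappa_\xi<\alpha$, let $\dot S^\xi_\gamma$ name the set of members of $S_\gamma$ whose cofinality in $W^{\PP_\gamma}$ is less than $\kappa_\xi$. We call $\gamma$ \emph{tame} if, for every such $\xi$, the poset $\PP_\gamma$ forces over $N_{\xi+1}$ that $\dot S_\gamma^\xi$ is nonstationary in $\alpha^+$. Coordinates outside the blocks count as tame.
\end{definition}

\begin{lemma}\label{lem:complete}
Suppose that every $\gamma<\beta$ is tame. Let $\xi$ be a level with $\kappa_\xi\le\beta$, and let $G$ be $\PP_{\kappa_\xi}$-generic over $N_\xi$. Then $\PP_{[\kappa_\xi,\beta)}$ is $\kappa_\xi$-complete in $N_\xi[G]$.
\end{lemma}
\begin{proof}
Let $\gamma\in(\kappa_\xi,\beta)$ be in the block of $\alpha$. A \emph{$\xi$-name for $\gamma$} is a $\PP_\gamma$-name in $N_\xi$ for a club in $\alpha^+$ disjoint from $\dot S^\xi_\gamma$. Such names exist, by tameness and since $N_{\xi+1}\subseteq N_\xi$. If $\zeta\ge\xi$ is a level with $\kappa_\zeta<\gamma$, then every $\zeta$-name for $\gamma$ is a $\xi$-name for $\gamma$.

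Let $a\subseteq\beta$ be a support in $W$. A \emph{$\xi$-guide for $a$} is a function $e\in N_\xi$ which assigns a $\xi$-name to each club coordinate in $a\setminus\kappa_\xi$, such that
\[D(e)=\{r\in\PP_\beta\mid r\res\gamma\Vdash\max r(\gamma)\in e(\gamma)\text{ for all }\gamma\in\dom e\}\]
is dense. A guide for $a\subseteq\beta'<\beta$ relative to $\PP_{\beta'}$ is also one relative to $\PP_\beta$. We write $D(e)$ as well for the set defined by the same formula in the tail over $N_\xi[G]$. Density in $\PP_\beta$ is equivalent to density in the tail for every $G$.

We prove by induction on $\beta$, for all levels at once, both the lemma and the statement that every support has a $\xi$-guide. Assume that both hold below $\beta$.

\begin{claim}\label{cl:bound}
In $N_\xi[G]$, let $K\subseteq\PP_{[\kappa_\xi,\beta)}$ be directed and of size less than $\kappa_\xi$. Suppose that for every $p\in K$ there is a $\xi$-guide $e$, for a support covering that of $p$, such that $D(e)$ is cofinal in $K$. Then $K$ has a lower bound $q$ such that $q\in D(f)$ for every $\xi$-guide $f$ with $D(f)$ cofinal in $K$.
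\end{claim}
\begin{proof}
The model $W[G]$ contains $K$ and an enumeration of $K$ of length less than $\kappa_\xi$. The union of the supports of its members is therefore a support. At a collapse coordinate $\gamma$, let $q(\gamma)$ name $\bigcup_{r\in K}r(\gamma)$. At a club coordinate, let it name the closure of this union.

We show by induction on $\gamma$ that $q\res\gamma$ is a condition below all $r\res\gamma$ for $r\in K$. Limit steps are immediate. At a collapse coordinate, use the directed closure of the Levy collapse.

Let $\gamma$ be in the block of $\alpha$. The ordinal $\alpha^+$ is regular in $W[G]$. By the main induction hypothesis and Lemma \ref{lem:good}, its cofinality stays at least $\kappa_\xi$ after forcing up to $\gamma$. So $q(\gamma)$ is bounded. The condition $q\res\gamma$ forces that the sets $r(\gamma)$ form a chain under end extension, and that $q(\gamma)$ is their union together with its supremum $\delta$.

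Suppose that $D(f)$ is cofinal in $K$ and $\gamma\in\dom f$. Then $\delta$ is the supremum of $\max r(\gamma)$ over $r\in K\cap D(f)$, so $q\res\gamma$ forces $\delta\in f(\gamma)$. If $\gamma$ is in the support of a member of $K$, then such an $f$ exists by hypothesis. Now either $\delta$ belongs to some $r(\gamma)$, or it has cofinality less than $\kappa_\xi$ in $W^{\PP_\gamma}$ and belongs to $f(\gamma)$. In both cases $\delta\notin S_\gamma$. So $q\res(\gamma+1)$ is a condition. We have also shown that $q\in D(f)$.
\end{proof}

Suppose we know that all supports contained in $\beta$ have $\xi$-guides. For $p$ in the tail, let $D_p=D(e)$, where $e$ is a $\xi$-guide for a support covering that of $p$. By Claim \ref{cl:bound}, these sets witness completeness. Lemma \ref{lem:good} and the claim then also give:
\begin{equation}\label{eq:dense}
\text{in the tail, any intersection of fewer than $\kappa_\xi$ sets $D(e)$ is dense.}
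\end{equation}
So it remains to find a $\xi$-guide for a given support $a\subseteq\beta$. By induction we may assume that $\beta>\kappa_\xi$, and that $a$ is not contained in any $\beta'<\beta$.

Suppose first that $\beta=\gamma+1$. Let $e$ be a $\xi$-guide for $a\cap\gamma$. If $\gamma$ is a collapse coordinate, then $e$ works. Otherwise, extend $e$ by a $\xi$-name $\dot E$ for $\gamma$. We may assume that $\dot E$ contains the successor of each of its limit points, and more generally that it contains unboundedly many successor ordinals, by adding $\varepsilon+1$ for every $\varepsilon$ in the original club. Given $r$, extend $r\res\gamma$ to a member of $D(e)$ which forces a specific successor ordinal $\delta>\max r(\gamma)$ into $\dot E$. Then replace $r(\gamma)$ by $r(\gamma)\cup\{\delta\}$. This proves density.

Now suppose that $\beta$ is a limit, so that $a$ is cofinal in $\beta$. Then $\alpha\le\beta\le\alpha^{++}$ for some $\alpha$ which has a block. By the restriction on supports and the singularity of $\alpha$, the cofinality $\mu$ of $\beta$ in $W$ is less than $\alpha$. Choose a level $\zeta\ge\xi$ with $\mu<\kappa_\zeta<\alpha$. In $W$, choose a continuous increasing sequence $\langle\beta_i\mid i\le\mu\rangle$ with $\beta_0=\kappa_\zeta$ and $\beta_\mu=\beta$. In $N_\zeta$, choose $\zeta$-guides $e_i$ for $a\cap\beta_{i+1}$, and put
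\[e^+=\bigcup_{i<\mu}e_i\res[\beta_i,\beta_{i+1}).\]

We show that $D(e^+)$ is dense. Work in an extension of $N_\zeta$ by $\PP_{\kappa_\zeta}$, and let $r\in\PP_{[\kappa_\zeta,\beta)}$. We construct conditions $q_i\in\PP_{[\kappa_\zeta,\beta_i)}$ below $r\res\beta_i$, for $i\le\mu$. For $i<\mu$ we also choose a $\zeta$-guide $f_i$ for a support which is contained in $\beta_i$ and covers that of $q_i$. We require that
\[q_k\le q_i\quad\text{and}\quad q_k\in D(e_i)\cap D(f_i)\qquad\text{for all }i<k.\]
Let $q_0$ be trivial. For $k=i+1$, extend $q_i{}^\frown r\res[\beta_i,\beta_k)$ into the required sets, using \eqref{eq:dense} at level $\zeta$ and length $\beta_k<\beta$. For limit $k\le\mu$, apply Claim \ref{cl:bound} at level $\zeta$ to $\{q_i\mid i<k\}$. In the end $q_\mu\le r$ and $q_\mu\in D(e^+)$.

Finally, let $e^-$ be a $\xi$-guide for $a\cap\kappa_\zeta$. Extending a member of $D(e^+)$ below $\kappa_\zeta$ keeps it in $D(e^+)$. So $e^-\cup e^+$ is a $\xi$-guide for $a$.
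\end{proof}

\begin{lemma}\label{lem:model}
Suppose that every coordinate is tame. Then in $W$ the poset $\PP_\Lambda$ preserves $\kappa_\Omega$ and $\kappa_\Omega^+$. It forces $\GCH$, and it forces $\Refl(\nu^+)$ for all singular cardinals $\nu\le\kappa_\Omega$. It forces that $\kappa_\Omega=\aleph_\omega$ if $o(\kappa)=1$, and that $\kappa_\Omega$ is inaccessible if $o(\kappa)=\kappa^+$.
\end{lemma}
\begin{proof}
Let $G$ be generic over $W$, with initial segments $G_\beta$. For every level $\xi$:
\begin{equation}\label{eq:short}
\text{every sequence of ordinals in $W[G]$ of length less than $\kappa_\xi$ is in $W[G_{\kappa_\xi}]$.}
\end{equation}
If $G$ is generic over $N_\xi$, this follows from Lemmas \ref{lem:complete}, \ref{lem:good} and \ref{lem:closed}. Every condition belongs to such a filter, so \eqref{eq:short} is forced over $W$. It follows that $\kappa_\xi$ stays regular for every level $\xi$. In $W[G]$ we have $\kappa_0=\aleph_2$, and $\kappa_{\xi+1}$ is the successor of $\kappa_\xi$.

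Let $\alpha=\kappa_\theta$ have a block. Then $\alpha$ is a singular strong limit cardinal in $W[G]$. If $\alpha^+$ were collapsed, it would have cofinality less than $\alpha$, contrary to \eqref{eq:short}. Also by \eqref{eq:short}, $2^\alpha=\alpha^{\cf\alpha}=\alpha^+$ in $W[G_\alpha]$. A subset of $\alpha$ in $W[G]$ is determined by a sequence of $\cf\alpha$ bounded subsets of $\alpha$. Applying \eqref{eq:short} to these subsets, and then to their indices in an enumeration from $W[G_\alpha]$, we see that it lies in $W[G_\alpha]$. Hence all bounded subsets of $\alpha^+$ in $W[G]$ lie in $W[G_\alpha]$.

Since $|\PP_\alpha|\le\alpha^+$, in $W[G_\alpha]$ the cardinal $\alpha^{++}$ is preserved and equals $2^{\alpha^+}$. There the conditions in the block can be viewed as functions of size at most $\alpha$, whose values are bounded subsets of $\alpha^+$. So each proper initial segment of the block has size at most $\alpha^+$. Two conditions which agree on their common support are compatible, so the whole block is $\alpha^{++}$-cc by the $\Delta$-system lemma. If $\theta<\Omega$, the next coordinate is therefore $\Col(\alpha^{++},{<}\kappa_{\theta+1})$. By its closure and \eqref{eq:short}, no subsets of $\alpha^+$ are added after the block. Thus every subset of $\alpha^+$ in $W[G]$ lies in $W[G_\beta]$ for some $\beta$ in the block, and that model satisfies $2^{\alpha^+}=\alpha^{++}$.

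Suppose that $S\subseteq\alpha^+$ is a set of limit ordinals in $W[G]$ which does not reflect. It does not reflect in any $W[G_\gamma]$ with $\gamma\ge\alpha$ that contains it, since these models have the same bounded subsets of $\alpha^+$. By the bookkeeping, $S=S_\gamma$ for some $\gamma$. Any condition can be extended at $\gamma$ by a large successor ordinal, so coordinate $\gamma$ adds a club disjoint from $S$. This proves $\Refl(\alpha^+)$.

The uncountable cardinals of $W[G]$ below $\kappa_\Omega$ are thus $\omega_1$, the members of $C$, and the cardinals $\alpha^+$ and $\alpha^{++}$ for limit points $\alpha$ of $C$. So every singular cardinal $\nu\le\kappa_\Omega$ has a block. If $o(\kappa)=1$, then $\kappa_\Omega=\aleph_\omega$. If $o(\kappa)=\kappa^+$, then $\kappa_\Omega$ stays inaccessible by \eqref{eq:short}, and $|\PP_\Lambda|=\kappa_\Omega$. Counting names gives $\GCH$ in all cases.
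\end{proof}

It remains to obtain tameness. Suppose that $\ff\in X\prec H(\chi)$ and $X\cap H(\kappa^+)\in\cX_\kappa$. Let $\pi\colon\bar X\to X$ invert the collapse, and let $\rho=X\cap\kappa$. Since $H(\rho^+)\subseteq\bar X$, the sequence $\pi^{-1}(\vec U)$ is a coherent sequence on $\rho$ in $V$. If $z\in X$ is transitive, has size $\kappa^+$ and is closed under $\kappa$-sequences, then $\pi^{-1}(z)$ is closed under $\rho$-sequences in $V$. By Remark \ref{rem:absolute}, the iteration of $\bar X$ by $\pi^{-1}(\vec U)$ therefore agrees with the iteration of $V$ on every element of $H(\rho^{++})^{\bar X}$. In particular, $\pi^{-1}(\ff)$ is a frame at $\rho$. Tameness for this frame refers to the iterated ultrapowers of $V$, not to those of $\bar X$.

\begin{lemma}\label{lem:descent}
In this situation, suppose that $\beta\in X\cap\Lambda$ and that every $\gamma<\beta$ is tame for $\ff$. Then $\pi^{-1}(\beta)$ is tame for $\pi^{-1}(\ff)$.
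\end{lemma}
\begin{proof}
Use bars for objects associated with $\bar\ff=\pi^{-1}(\ff)$. We may assume that $\beta$ is in the block of some $\alpha$. Let $\bar\xi$ be a level of $\bar\ff$ with $\bar\kappa_{\bar\xi}<\bar\alpha$. Put $\xi=\pi(\bar\xi)$, $\eta=\kappa_\xi$ and $\kappa'=\kappa_{\xi+1}$. Consider the tuple
\[t'=(\PP_{\kappa'},\ \dot\PP_{[\kappa',\beta)},\ \alpha^+,\ \dot S^\xi_\beta)\in W.\]

We check that $t'$ is a test at $\kappa'$ in $N_{\xi+1}$. By Lemma \ref{lem:closed}, it has hereditary size at most $(\kappa')^+$ there, and $\PP_{\kappa'}$ is $\PP_\eta*\Col(\eta,{<}\kappa')$ as computed in $N_{\xi+1}$. The tail is forced to be $\kappa'$-complete by Lemma \ref{lem:complete}. By Lemma \ref{lem:closed}, $\alpha^+$ has cofinality greater than $\kappa'$ in $N_{\xi+1}$. So it has cofinality at least $\kappa'$ after forcing with $\PP_\beta$. Finally, if $\delta<\alpha^+$ has cofinality $\eta$ in that extension, then it has uncountable cofinality in $W^{\PP_\beta}$. That model already contains a club in $\delta$ disjoint from $S_\beta$.

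Write $N_{\xi+1}=M_{\xi+1}[c]$, where $c$ is the generic filter given by $C\cap\kappa'$ for a forcing $\RR$ of rank less than $\kappa'$. Take $\RR$-names for the components of $t'$, and a condition $b\in c$ forcing that they form a test. Putting $\RR\res b$ in front of $\dot\PP_\eta$, we obtain a test $t$ at $\kappa'$ in $M_{\xi+1}$ which $c$ evaluates to $t'$. Write
\[t=j_{\xi+1}(f)(s),\]
where $s\in(\kappa')^n$ and $f$ is a function on $\kappa^n$ all of whose values are tests at $\kappa$. Then $f\in H(\kappa^{++})$. By elementarity we may choose $f$ and $s$ in $X$.

Let $\bar f=\pi^{-1}(f)$ and $\bar s=\pi^{-1}(s)$. For every $u\in\rho^n$ we have $f(u)\in X$ and $\bar f(u)=\pi^{-1}(f(u))$. By Lemma \ref{lem:test}, every value of $\bar f$ is null in $V$. Apply the elementary embedding $\bar j_{\bar\xi+1}\colon V\to\bar M_{\bar\xi+1}$. We conclude that
\[\bar t=\bar j_{\bar\xi+1}(\bar f)(\bar s)\]
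is null in $\bar M_{\bar\xi+1}$. By the agreement noted before the lemma, $\bar t=\pi^{-1}(t)$. So the generic filter $\bar c$, which contains $\pi^{-1}(b)$, evaluates $\bar t$ to $\pi^{-1}(t')$. Hence $\pi^{-1}(t')$ is null in $\bar N_{\bar\xi+1}=\bar M_{\bar\xi+1}[\bar c]$. This is the instance of tameness for $\bar\beta$ at level $\bar\xi$.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $\kappa$ be reflection subcompact, and let $\ff$ be a frame at $\kappa$. Then there is $X\prec H(\chi)$, with $\ff\in X$ and $X\cap H(\kappa^+)\in\cX_\kappa$, such that every coordinate of the collapse of $\ff$ is tame.
\end{lemma}
\begin{proof}
Fix a transitive set $z$ of size $\kappa^+$ containing $\ff$ and $\Lambda$, and a bijection $b\colon H(\kappa^+)\to z$. Let $D$ be a club of sets of the form $x=X\cap H(\kappa^+)$, where $\ff,b\in X\prec H(\chi)$. For such $X$ we have $X\cap z=b[x]$. So on $z$ the collapse of $X$ agrees with the transitive collapse $c_x$ of $b[x]$. Write $\ff_x=c_x(\ff)$, and $\gamma_x=c_x(\gamma)$ for ordinals $\gamma\in b[x]$.

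Suppose that the lemma fails. For $x\in D\cap\cX_\kappa$, let $r(x)$ be the least $\gamma\in b[x]\cap\Lambda$ such that $\gamma_x$ is not tame for $\ff_x$. Apply Definition \ref{def:rs}, where $h$ agrees with $b$ whenever the value of $b$ is an ordinal. We obtain $x$ at which $\{y\in D\cap\cX_\kappa\mid r(y)\le r(x)\}$ reflects. Put $\rho=\rho_x$ and $\bar b=c_x\circ b\circ\pi_x$.

By stationarity there is $Y\prec H(\chi)$, containing $\bar b$ and $\ff_x$, such that $\bar y=Y\cap H(\rho^+)$ is in $\cX_\rho$, and $y=\pi_x[\bar y]$ is in $D\cap\cX_\kappa$ with $r(y)\le r(x)$. Let $\gamma=r(y)$. The intersection of $Y$ with the range of $\bar b$ is $\bar b[\bar y]=c_x[b[y]]$. So $\gamma_x\in Y$, and the collapse of $Y$ sends $\ff_x$ to $\ff_y$ and $\gamma_x$ to $\gamma_y$.

Since $\gamma\le r(x)$, every coordinate below $\gamma_x$ is tame for $\ff_x$. Lemma \ref{lem:descent}, applied at $\rho$, shows that $\gamma_y$ is tame for $\ff_y$. This contradicts $\gamma=r(y)$.
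\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi(\kappa,\vec U)$ say that some poset forces the conclusion of the theorem. Choose a rank initial segment of $V$ which is sufficiently elementary and whose height has cofinality greater than $\kappa$. Collapse an elementary submodel of it which has size $\kappa^+$, contains $\vec U$, and is closed under $\kappa$-sequences. This gives a $\kappa$-model $Z$ which agrees with $V$ about $\varphi(\kappa,\vec U)$. Extend it to a frame $\ff$.

By Lemma \ref{lem:frame}, $\ff$ collapses to a frame $(\bar Z,\bar U,\bar\PP)$ at some $\rho$, all of whose coordinates are tame. The structures $(\bar Z,\in,\rho,\bar U)$ and $(Z,\in,\kappa,\vec U)$ are elementarily equivalent. Let $\bar j$ be the final map of the iteration by $\bar U$. The model $\bar W$ is a Radin extension of $\bar j(\bar Z)$, and Lemma \ref{lem:model} applies to it. So Radin forcing below a suitable condition, followed by a name for the iteration, witnesses $\varphi(\bar j(\rho),\bar j(\bar U))$ in $\bar j(\bar Z)$. By elementarity, $\bar Z\models\varphi(\rho,\bar U)$. Hence $\varphi(\kappa,\vec U)$ holds in $Z$, and so in $V$.
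\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) is the case $o(\kappa)=1$. For (2), we may force $\GCH$ while keeping $\kappa$ $\kappa^+$-$\Pi^1_1$-subcompact, by \cite[Section 4]{HU}. Theorem \ref{thm:below} then gives a reflection subcompact $\rho$ with $o(\rho)=\rho^+$. In the extension given by Theorem \ref{thm:main}, $V_\rho$ is a model of the required theory. By Shoenfield absoluteness, the original universe contains a countable transitive model of this theory.
\end{proof}

Our forcing preserves $\kappa^+$. We have not shown that reflection subcompactness is necessary for such forcing over fine structural models, although the analogy with \cite{MS} suggests it. Other methods might do much better: Blue, Larson and Sargsyan \cite{BLS} obtained the failure of $\square_\nu$ for all uncountable $\nu$ from less than a Woodin limit of Woodin cardinals.

\begin{question}
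Is $\Refl(\aleph_{\omega+1})$ consistent relative to a subcompact cardinal, or to a Woodin limit of Woodin cardinals?
\end{question}

The proof of Lemma \ref{lem:test} depends on the closure of the collapses. This prevents us from also destroying nonreflecting sets at successors of regular cardinals.

\begin{question}
Starting from a $\kappa^+$-$\Pi^1_1$-subcompact cardinal, can one obtain, in addition to the conclusion of Corollary \ref{cor:main}(2), that for every regular uncountable $\nu$, every stationary subset of $S^{\nu^+}_{<\nu}$ reflects?
\end{question}

\end{document}
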